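\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\usepackage{braket}
\newcommand{\kT}{k_\mathrm{B}T}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NL}{\mathcal{N}_\mathrm{L}}
\newcommand{\sL}{\sigma_\mathrm{L}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\RC}{R_\mathrm{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Limits of resonant dipolar collisions of microwave-dressed molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far microwave dressing can raise the rate at which polar molecules reach short range, in the limit of many partial waves.
For any waveform on the lowest rotational transition, any hyperfine structure and any initial internal state, the rate is at most $1.55$ times the Langevin rate of the head-to-tail resonant potential.
For single-frequency dressing without hyperfine structure, the supremum is exactly the Langevin rate, which exceeds the $s$-wave unitarity limit by the factor $0.45\,(24\kT/E_d)^{1/3}$, with $E_d$ the dipolar energy.
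We find drives that approach this value and give their cross section in closed form, including on resonance, where the Condon approximation diverges.
Furthermore, we extend the Condon approximation to all partial waves and arbitrary hyperfine structure.
\end{abstract}

\maketitle

Microwave fields have become a principal tool for controlling collisions of ultracold polar molecules~\cite{Gregory2026}.
Dressing in the upper branch of a rotational transition keeps molecules apart~\cite{Karman2018,Lassabliere2018,Anderegg2021}, which has enabled evaporation to quantum degeneracy~\cite{Schindewolf2022,Bigagli2024}.
Collisions can also be induced on purpose, as proposed for loading tweezer arrays~\cite{Walraven2026}.

Dressing in the lower branch draws molecules together.
Yan \textit{et al.}~\cite{Yan2020} observed loss of $^{23}$Na$^{40}$K at more than three times the $s$-wave unitarity limit, and traced it to dipoles that turn toward the intermolecular axis.
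Their analytic rate, based on the Condon approximation~\cite{Julienne1996,Burnett1996}, is of lowest order in the Rabi frequency, describes $p$ waves, omits hyperfine structure, and diverges on resonance.
Later work surveyed detuning, polarization and short-range boundary conditions with coupled-channels calculations~\cite{Karman2022,Karman2023} and observed resonant collisions in rotational mixtures~\cite{He2021}.
Capture of undressed $J\,{=}\,0$ and $J\,{=}\,1$ molecules had been calculated earlier~\cite{Nikitin2010}.
To our knowledge, the largest rate that dressing can produce has not been determined.

In this letter, we find that rate in the limit of many partial waves: exactly for a single microwave frequency, and to within a factor of $1.55$ for all waveforms.
The main observation is that the drive drops out of the equation for the relative motion once the internal state is traced over.
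Its only effect is to select a force from a bounded set, so a single inequality covers every pulse sequence.
We then solve the dressed-state level crossing to obtain rates that are nonperturbative in the drive.
Complete derivations are given in the Supplementary Information.

We consider identical molecules with dipole moment $d_0$ and reduced mass $\mu$ in a nondegenerate gas at temperature $T$, and use Gaussian units.
A uniform field drives the $J\,{=}\,0\,{\rightarrow}\,1$ transition, and all energies are small compared to the rotational splitting.
Pairs that reach short range are lost, so the density obeys $\dot n=-\beta n^2$.
As in Ref.~\cite{Yan2020}, we compare $\beta$ to the unitarity limit of one partial wave,
\begin{align}
\N=\frac{\beta}{2\hbar\lambda_\mathrm{dB}/\mu},\qquad \lambda_\mathrm{dB}=\sqrt{\frac{2\pi\hbar^2}{\mu\kT}} .
\end{align}

A pair that shares one rotational excitation polarized along the intermolecular axis has the potential $-2d_0^2/3R^3$.
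If every pair moved on this potential, classical capture~\cite{Langevin1905} at collision energy $E$ would give $\sL=3\pi(d_0^2/3E)^{2/3}$, or
\begin{align}
\NL=\frac{\Gamma(4/3)}{2}\Lambda^2,\qquad \Lambda=\left(\frac{24\kT}{E_d}\right)^{1/6}.
\label{eq:NL}
\end{align}
Here $E_d=\hbar^6/\mu^3d_0^4$, and $\Lambda$ is the highest partial wave captured at $E=\kT$.
The limit of many partial waves is $\Lambda\rightarrow\infty$.

Equation~\eqref{eq:NL} is so far only a reference value.
Molecules prepared in the laboratory frame do not start in the head-to-tail state, so it need not be reachable.
It need not be an upper limit either.
A time-dependent drive exchanges energy with the pair, and dipoles tilted away from the axis exert a torque that can lower the centrifugal barrier.

We first consider an arbitrary drive.
For $\Lambda\rightarrow\infty$, pairs follow classical trajectories under the force $\Tr(\varrho\hat{\bm F})$, where $\hat{\bm F}$ is the dipolar force operator and $\varrho$ is an internal density matrix.
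We do not need to know $\varrho$.
For every $\varrho$, the radial and tangential forces, in units of $d_0^2/R^4$, satisfy
\begin{align}
f_r+mf_t\ge-\tfrac12-\sqrt{\tfrac94+m^2}
\label{eq:force}
\end{align}
for all real $m$.
In units where $\mu=d_0=1$, let $X=p_rR^{3/2}$ and $Y=|\bm p_t|R^{3/2}$ be the scaled radial and tangential momenta.
We show that no force obeying Eq.~\eqref{eq:force} can take a pair out of the region
\begin{align}
X+\tfrac{3}{20}Y^3+\tfrac{7}{20}Y\ge\tfrac{13}{10},
\label{eq:region}
\end{align}
and that every pair in this region turns around before reaching short range.
Counting the pairs that enter outside the region gives
\begin{align}
\limsup_{\Lambda\rightarrow\infty}\frac{\N}{\NL}\le\left(\frac{100}{27}\right)^{1/3}\approx1.55 .
\label{eq:bound}
\end{align}
This holds for any number of frequencies, any polarization or pulse shape, any hyperfine structure and any initial internal state.
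It does not assume adiabatic motion.
If the Rabi couplings and hyperfine interactions are small compared to $\kT$, the torque vanishes and the constant improves to $1$.
If static fields and all rotational levels are admitted, the same proof gives $(100/3)^{1/3}\approx3.22$.

Next, we specialize to the protocol of Ref.~\cite{Yan2020}, neglecting hyperfine structure.
One field, with Rabi frequency $\Omega$, detuning $\delta\le0$ and polarization $\bm\epsilon$, holds the molecules in the lower dressed state.
Here the optimization can be solved exactly:
\begin{align}
\lim_{\Lambda\rightarrow\infty}\ \sup_{\Omega,\,\delta\le0,\,\bm\epsilon}\ \frac{\N}{\NL}=1 .
\label{eq:sharp}
\end{align}
The best achievable cross section therefore exceeds the unitarity limit by a factor that grows as $\mu\,d_0^{4/3}T^{1/3}$.
For comparison, molecules fully polarized by a static field reach at most $0.55\,\NL$, and an undriven rotational superposition reaches at most $\NL/6$.

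To see which drives approach this limit, we follow the lowest adiabatic potential, which connects the dressed threshold to the head-to-tail state.
Its gap to the next potential is controlled by $s=|\bm\epsilon\cdot\bm n|^2$, where $\bm n=\bm R/R$.
The gap closes only for $s=0$, at a single distance $R_\times$.
This is a microwave analogue of a light-induced conical intersection~\cite{Moiseyev2008}.
A pair with radial speed $v$ stays on the lowest potential with Landau-Zener probability $1-e^{-sv_0/v}$.
We obtain $v_0$ for every ratio $\delta/\Omega$ from a cubic equation, with the limits
\begin{align}
v_0=\begin{cases}\pi\left(d_0^2\Omega^2/36\hbar\right)^{1/3}&\text{for }\delta=0,\\[2pt]
\pi\Omega^2\RC/3|\delta|&\text{for }|\delta|\gg\Omega.\end{cases}
\label{eq:v0}
\end{align}
Here $\RC=(2d_0^2/3\hbar|\delta|)^{1/3}$ is the Condon point.
The second line is the usual two-state result of optical collision theory~\cite{Weiner1999}.
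The first requires the doubly excited and spectator states.
Averaging over directions, with $\gamma=v_0/v$, gives
\begin{align}
P(\gamma)=\begin{cases}1-\sqrt{2/\gamma}\;\mathcal{D}(\sqrt{\gamma/2})&\text{(circular)},\\[2pt]
1-\sqrt{\pi/4\gamma}\;\mathrm{erf}\sqrt\gamma&\text{(linear)},\end{cases}
\label{eq:P}
\end{align}
where $\mathcal D$ is Dawson's integral.
Circular polarization maximizes $P$ at every $\gamma$.

Adiabatic following has a cost, because the head-to-tail potential dissociates at an energy $\hbar\tO=\hbar\sqrt{\Omega^2+\delta^2}$ above the dressed threshold.
For $\hbar\Omega\ll E$, the cross section thus saturates at
\begin{align}
\sigma_\mathrm{sat}=\begin{cases}\sL\,(1-\hbar\tO/E)^{1/3}&\text{for }E\ge\frac32\hbar\tO,\\[2pt]
\pi\,(2d_0^2/3\hbar\tO)^{2/3}&\text{for }E\le\frac32\hbar\tO.\end{cases}
\label{eq:sat}
\end{align}
When the crossing is semiclassical, $\tO R_\times/v\gg1$, we find to leading order
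\begin{align}
P(v_0/v)\,\sigma_\mathrm{sat}\le\sigma\le\sigma_\mathrm{sat}.
\label{eq:two}
\end{align}
The lower bound is an equality for $\hbar\tO\ll E$, and the two bounds merge for $v_0\gg v$.

On resonance, with circular polarization and $x=\hbar\Omega/\kT$, the leading corrections to the Langevin rate are
\begin{align}
\frac{\N}{\NL}\simeq1-x-\frac{2.66}{\Lambda x^{2/3}} .
\label{eq:opt}
\end{align}
The limit is approached throughout the window $\Lambda^{-3/2}\ll x\ll1$, and the best resonant drive has $x\simeq1.41\,\Lambda^{-3/5}$.
The fastest collisions thus occur when the Rabi coupling is weaker than the thermal energy.

For weak, off-resonant dressing we can also retain quantum statistics and hyperfine structure.
Without hyperfine structure, summing the Condon approximation over all partial waves gives
\begin{align}
\beta=\frac{8\pi^2d_0^2}{27\hbar}\,\frac{\Omega^2}{\delta^2}\left(1\mp e^{-4\pi\RC^2/\lambda_\mathrm{dB}^2}\right),
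\label{eq:condon}
\end{align}
with the upper sign for fermions.
Equation~(1) of Ref.~\cite{Yan2020} is the $p$-wave term of this expression.
At $560$~nK and a detuning of $20$~kHz, that term supplies only $56\%$ of the excitation rate in $^{23}$Na$^{40}$K.
With hyperfine structure, the rate follows from one matrix diagonalization per direction, Eq.~\eqref{eq:hf}.
For an isolated circularly polarized line that carries a fraction $\eta$ of the line strength, and $\RC\gg\lambda_\mathrm{dB}$, Eq.~\eqref{eq:condon} is multiplied by $\eta/2\sqrt3$.

For $^{23}$Na$^{40}$K ($d_0=2.72$~D) at $560$~nK, we have $E_d/k_\mathrm{B}=1.27$~nK, $\Lambda=4.7$ and $\NL=9.8$.
For NaCs ($d_0=4.6$~D) at the same temperature, $\Lambda=10.5$ and $\NL=49$.
These numbers evaluate asymptotic formulas, and we have not bounded the error at finite $\Lambda$.
The approach to the limit is slow.
Extrapolating Eqs.~\eqref{eq:P} and \eqref{eq:sat} to hyperfine-free NaCs at $x=1/2$ gives the estimate $\N\approx19$.
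The resonant data of Ref.~\cite{Yan2020} have $\Omega R_\times/v\approx0.6$ and resolved hyperfine lines, so they lie outside the range of Eq.~\eqref{eq:two}.
Our scheme for reaching $\NL$ assumes hyperfine splittings below $\hbar\Omega$, which in bialkalis calls for warmer samples or compensating level shifts.
Finally, the bounds concern arrival at short range, and do not count changes of internal state in distant encounters.

These limits apply to any process that requires two polar molecules to touch, including chemical reactions and complex formation.
They show that a weak, continuous, circularly polarized field is already close to the best possible microwave control: with many partial waves, no shaped waveform can improve on it by more than $55\%$.
Whether a strong, time-dependent drive can exceed the Langevin rate at all remains open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
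\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\large\textbf{Supplementary Information:\\ Limits of resonant dipolar collisions of microwave-dressed molecules}
\end{center}

\section{I. Hamiltonian and rate coefficients}

Each molecule has a ground state $\ket{g}$ and three Cartesian $J\,{=}\,1$ states $\ket{e_i}$, together with any nuclear spin states.
In the rotating-wave approximation, the pair Hamiltonian is
\begin{align}
\hat H=\frac{\hat{\bm p}^2}{2\mu}+\hat H_0(t)+\hat V(\bm R),\qquad
\hat V=u\sum_{ij}T_{ij}\left(\ket{e_i,g}\!\bra{g,e_j}+\ket{g,e_i}\!\bra{e_j,g}\right),
\end{align}
with $u=d_0^2/3R^3$ and $T_{ij}=\delta_{ij}-3n_in_j$.
The Hermitian operator $\hat H_0(t)$ contains the drive and the hyperfine and Zeeman terms, and is independent of $\bm R$.
The interaction acts as $\pm uT$ on singly excited states that are symmetric or antisymmetric in the rotational labels, and vanishes on all other states.

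The scales of the motion are the length $\ell=(d_0^2/\kT)^{1/3}$ and the momentum $\sqrt{\mu\kT}$.
In these units, $\hbar$ equals $24^{1/6}/\Lambda$.
Pairs enter a sphere of radius $R_\mathrm{out}$ with Maxwellian relative momenta, and are absorbed at $R_\mathrm{min}$.
We take $\Lambda\rightarrow\infty$, then $R_\mathrm{min}/\ell\rightarrow0$ and $R_\mathrm{out}/\ell\rightarrow\infty$.
The drive may depend on $\Lambda$ in any way.
Rates are averaged over time, and cross sections over the direction of approach.

There are $n^2/2$ pairs per squared volume and each event removes two molecules.
Hence $\beta=\langle\sigma v\rangle$, where $\sigma$ is the area of captured impact parameters.
The unitarity limit is $2\langle\pi v/k^2\rangle=2\hbar\lambda_\mathrm{dB}/\mu$, so that
\begin{align}
\N=\frac12\int_0^\infty\frac{dE}{\kT}\,e^{-E/\kT}\,\frac{k^2\sigma(E)}{\pi}.
\label{eq:thermal}
\end{align}
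With $\mu=d_0=1$ and angular momentum $L$, the potential $L^2/2R^2-2/3R^3$ has a barrier of height $L^6/24$ at $R=2/L^2$.
Restoring units, $k^2\sL/\pi=(24E/E_d)^{1/3}$, which gives Eq.~\eqref{eq:NL}.

\section{II. Bounds for an arbitrary drive}

\subsection{A. Elimination of the drive}

Let $\rho(\bm R_+,\bm R_-)$, with $\bm R_\pm=\bm R\pm\hbar\bm y/2$, be the density matrix of the pair, itself a matrix in the internal states.
Its Fourier transform in $\bm y$ is the Wigner matrix $W(\bm R,\bm p,t)$.
We take the internal trace of the von Neumann equation.
The drive cancels exactly, since $\Tr[\hat H_0,\rho]=0$.
The interaction contributes
\begin{align}
\frac1\hbar\Tr\left\{[\hat V(\bm R_+)-\hat V(\bm R_-)]\rho\right\}=-\bm y\cdot\Tr(\hat{\bm F}\rho)+O(\hbar^2),\qquad\hat{\bm F}=-\nabla\hat V .
\end{align}
Therefore, when integrated against a smooth test function supported in $R_\mathrm{min}<R<R_\mathrm{out}$,
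\begin{align}
\left(\partial_t+\frac{\bm p}{\mu}\cdot\nabla_{\bm R}\right)\Tr W+\nabla_{\bm p}\cdot\Tr(\hat{\bm F}W)=O(\Lambda^{-2}).
\label{eq:transport}
\end{align}
The remainder is controlled by derivatives of $\hat V$ and does not involve $\hat H_0(t)$.

We use two standard results.
First, every weak limit of Wigner matrices as $\hbar\rightarrow0$ is a positive semidefinite matrix-valued measure~\cite{Gerard1997}.
The limit can thus be written $W=\varrho f$, where $f\ge0$ and $\varrho(\bm R,\bm p,t)$ is a density matrix.
Equation~\eqref{eq:transport} becomes a continuity equation for $f$.
Second, a nonnegative solution of a continuity equation with an integrable velocity field is a superposition of integral curves of that field, even if the field is not smooth~\cite{Ambrosio2005}.
The limiting flux is therefore carried by trajectories
\begin{align}
\dot{\bm R}=\bm p/\mu,\qquad\dot{\bm p}=\Tr(\varrho\hat{\bm F}).
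\label{eq:newton}
\end{align}
It remains to bound the capture of these trajectories for an arbitrary function $\varrho$.

\subsection{B. Allowed forces}

We have $T_{ij}/R^3=-\partial_i\partial_jR^{-1}$.
Let $\bm a=a_r\bm n+a_t\bm t$, with $\bm t$ a unit vector perpendicular to $\bm n$.
One more derivative gives, in the basis $(\bm n,\bm t,\bm n\times\bm t)$,
\begin{align}
-\bm a\cdot\nabla(uT)=\frac{d_0^2}{R^4}\begin{pmatrix}-2a_r&a_t&0\\a_t&a_r&0\\0&0&a_r\end{pmatrix}.
\end{align}
The eigenvalues of this matrix are $a_r$ and $-a_r/2\pm\sqrt{9a_r^2/4+a_t^2}$.
Hence
\begin{align}
\|\bm a\cdot\hat{\bm F}\|=\frac{d_0^2}{R^4}\left(\frac{|a_r|}{2}+\sqrt{\frac94a_r^2+a_t^2}\right).
\label{eq:norm}
\end{align}
The choice $(a_r,a_t)=(1,m)$ gives Eq.~\eqref{eq:force}, and in particular $f_r\ge-2$.

Without the rotating-wave approximation or the restriction to $J\le1$, the interaction is $\bm d_A\cdot T\bm d_B/R^3$, where the dipoles are commuting vectors of length $d_0$.
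The norm of the force is then at most three times Eq.~\eqref{eq:norm}.
The argument below applies with $d_0^2\rightarrow3d_0^2$, which multiplies the bound by $3^{2/3}$.

\subsection{C. Trajectories that cannot be captured}

We set $\mu=d_0=1$, take $\bm t$ along the tangential momentum, and let a prime denote $R^{5/2}d/dt$.
Equation~\eqref{eq:newton} reads $\dot p_r=(Y^2+f_r)/R^4$ and $\dot L=f_t/R^3$, or
\begin{align}
X'=\tfrac32X^2+Y^2+f_r,\qquad Y'=\tfrac12XY+f_t .
\label{eq:XY}
\end{align}
At times when $Y=0$ we may put $f_t=0$, and Eq.~\eqref{eq:force} still holds.
We look for a curve that the flow can cross in one direction only, known in control theory as a barrier certificate~\cite{Prajna2004}.
Define
\begin{align}
G=X-\xi(Y),\qquad\xi=1.3-0.35\,Y-0.15\,Y^3,\qquad m=-\frac{d\xi}{dY}=0.35+0.45\,Y^2 .
\end{align}
All decimals in this subsection are exact, and Eq.~\eqref{eq:region} is the region $G\ge0$.
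On the curve $G=0$, Eqs.~\eqref{eq:XY} and \eqref{eq:force} give
\begin{align}
G'=X'+mY'\ge D-\sqrt{\tfrac94+m^2},\qquad D=\tfrac12\xi\,(3\xi+mY)+Y^2-\tfrac12 .
\end{align}
We now show that the right-hand side is positive.
With $q=Y-1$,
\begin{align}
m&=0.8+0.9q+0.45q^2,\\
D&=r+q^2\left(0.035-0.0825q+0.0525q^2\right),\qquad r=1.78+0.44q+0.525q^2,\\
r^2-m^2-\tfrac94&=\left(0.2784+0.1264q+0.1126q^2\right)+q^2\left(0.42-0.348q+0.073125q^2\right).
\end{align}
The quadratic $r$ and the three quadratics in parentheses have positive leading coefficients and negative discriminants.
They are therefore positive, and $D\ge r>\sqrt{9/4+m^2}$.
Thus $G'>0$ near the curve for every allowed force, and a trajectory with $G\ge0$ keeps $G\ge0$.

Suppose that $G\ge0$ and the pair is approaching, so $X\le0$.
Then $0.15Y^3+0.35Y\ge1.3$, which requires $Y>1.6$.
It follows that $\dot p_r\ge(Y^2-2)/R^4>1/2R^4$.
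The quantity $p_r^2/2+1/6R^3$ therefore cannot increase during the approach, and once $p_r$ reaches zero it cannot become negative again.
A pair arriving from large distance with energy $E$ thus stays at $R^3\ge1/6E$, and is not absorbed as $R_\mathrm{min}\rightarrow0$.

At $R_\mathrm{out}\rightarrow\infty$ we have $X\simeq-\sqrt{2E}\,R^{3/2}$ and $Y=LR^{1/2}$, so $G\simeq R^{3/2}(0.15L^3-\sqrt{2E})$.
Capture requires $G<0$, that is,
\begin{align}
L^6\le\frac{800}{9}E=\frac{100}{27}\times24E .
\end{align}
The cross section is proportional to the largest captured $L^2$, so $\sigma\le(100/27)^{1/3}\sL$.
Thermal averaging proves Eq.~\eqref{eq:bound}.

\subsection{D. Weak drives}

Let $\hbar\hat{\bm j}$ be the sum of the two rotational angular momenta.
The interaction conserves total angular momentum, so $i[\hat V,\hat{\bm j}]=-\bm R\times\hat{\bm F}$.
We multiply the equation of motion of $W$ by $\hbar\hat{\bm j}$ and take the trace.
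Since $\hat{\bm j}$ is bounded, only the commutator term survives as $\Lambda\rightarrow\infty$, leaving
\begin{align}
\Tr\big(W\,\bm R\times\hat{\bm F}\big)=\Tr\big(W\,i[\hat H_0,\hat{\bm j}]\big).
\end{align}
Detunings commute with $\hat{\bm j}$.
If all other terms of $\hat H_0(t)$ vanish relative to $\kT$, the torque therefore vanishes and $L$ is conserved.
During the approach,
\begin{align}
\frac{d}{dt}\left(\frac{p_r^2}{2}+\frac{L^2}{2R^2}-\frac{2}{3R^3}\right)=\frac{p_r(f_r+2)}{R^4}\le0 .
\end{align}
A pair with $L^6>24E$ then stays outside the barrier, where $\dot p_r>0$, so it approaches only once.
This gives $\sigma\le\sL$.

\section{III. Single-frequency dressing}

\subsection{A. Adiabatic potentials}

We now omit hyperfine structure and consider the exchange-symmetric internal states, as in Refs.~\cite{Yan2020,Karman2022}.
Let $\ket\epsilon$ be the driven $J\,{=}\,1$ state and $\ket\perp$ a spectator state orthogonal to it.
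In Secs.~III\,A and III\,C, energies $z$ are measured from the bare singly excited states, in units of $\hbar\tO$.
We write $c=|\delta|/\tO$, $\omega=\Omega/\tO=\sqrt{1-c^2}$ and $\bar u=u/\hbar\tO$.
The dressed threshold lies at $z=-1$.

The interaction is $\hat V=u\hat P_1-3u\ket{gn}\!\bra{gn}$.
Here $\hat P_1$ projects on the singly excited states, and
\begin{align}
\ket{gn}=\sqrt s\,\ket{g\epsilon}+\sqrt{1-s}\,\ket{g{\perp}}
\label{eq:gn}
\end{align}
is the head-to-tail state, for a suitable choice of spectator and phases.
The operator $\hat H_+=\hat H_0+u\hat P_1$ is independent of direction.
It consists of the blocks
\begin{align}
H_a=\begin{pmatrix}-c&\omega/\sqrt2&0\\\omega/\sqrt2&\bar u&\omega/\sqrt2\\0&\omega/\sqrt2&c\end{pmatrix},\qquad
H_b=\begin{pmatrix}\bar u&\omega/2\\\omega/2&c\end{pmatrix},
\end{align}
in the bases $\{\ket{gg},\ket{g\epsilon},\ket{\epsilon\epsilon}\}$ and $\{\ket{g{\perp}},\ket{\epsilon{\perp}}\}$.
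There is one block $H_b$ for each spectator, and three uncoupled states at $z=c$.

The lower right corner of $H_a$ is $H_b$ with a larger coupling.
For $\Omega>0$, the ground state of $\hat H_+$ therefore belongs to $H_a$.
It is nondegenerate, has a nonzero $\ket{g\epsilon}$ component, and lies at an energy $U_+\ge0$ above threshold.
Subtracting the rank-one term $3u\ket{gn}\!\bra{gn}$ produces interlacing eigenvalues.
Together with $\hat V\ge-2u$, this shows that the two lowest potentials, measured from threshold, obey
\begin{align}
-2u\le U_1\le U_+\le U_2 .
\label{eq:interlace}
\end{align}
For $s>0$, the ground state of $\hat H_+$ overlaps $\ket{gn}$, so $U_1<U_+$ and the lowest potential is nondegenerate.
For $s=0$, the blocks stay uncoupled, and one block $H_b$ has $\bar u$ replaced by $-2\bar u$.
Its lowest eigenvalue starts above threshold and falls without bound as $u$ grows, while $U_+$ rises.
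The two cross exactly once, at $R_\times$.
The degeneracies form a circle for linear polarization and two points otherwise.

\subsection{B. The largest rate}

Consider any sequence of drives with $\Lambda\rightarrow\infty$.
By passing to a subsequence, we may assume that $\bm\epsilon$ converges and that $\hbar\Omega/\kT$ and $\hbar|\delta|/\kT$ have limits, possibly infinite.
If $\hbar\Omega/\kT\rightarrow0$, Sec.~II\,D gives $\sigma\le\sL$.

Otherwise we use the adiabatic theorem: in the semiclassical limit, a state on an isolated potential follows the classical flow of that potential~\cite{Spohn2001}.
If $\hbar\tO/\kT$ stays finite, $U_1$ is isolated except on a set of codimension at least two, which almost every trajectory avoids.
If $\hbar\tO/\kT\rightarrow\infty$, it is isolated for all $R>R_\mathrm{min}$, because the gap of $\hat H_0$ is at least $\hbar\tO/2$.
In both cases the motion takes place on $U_1$.
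By Liouville's theorem, the phase-space density at energy $E$ cannot exceed its incoming value.
The captured flux is at most the one-way flux through any sphere~\cite{Wigner1937}, so
\begin{align}
\sigma\le\pi R^2\int\frac{d\bm n}{4\pi}\max\left(0,\,1-\frac{U_1(R,\bm n)}{E}\right).
\label{eq:flux}
\end{align}
We choose the radius at which $u=E$.
Equation~\eqref{eq:interlace} then gives $\sigma\le3\pi R^2=\sL$.

Conversely, take $\delta=0$, let $\Lambda\rightarrow\infty$ at fixed $x=\hbar\Omega/\kT$, and then let $x\rightarrow0$.
The motion is adiabatic at every $x>0$.
As $x\rightarrow0$, $U_1$ and its derivatives converge to those of $-2u$ throughout $R_\mathrm{min}\le R\le R_\mathrm{out}$, since $-2u$ is a simple eigenvalue of $\hat V$.
All trajectories except those ending on the barrier top converge to their Langevin counterparts.
Hence $\sigma\rightarrow\sL$, which proves Eq.~\eqref{eq:sharp}.

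\subsection{C. Passage through the crossing}

This subsection and the next give leading-order asymptotics for $\hbar\Omega\ll E$ and $\tO R_\times/v\gg1$.
They are not needed for Eqs.~\eqref{eq:bound} and \eqref{eq:sharp}.

At $s=0$ we eliminate the states with zero and two excitations.
The eigenvalue equations of the two crossing levels become $a(z)=\bar u$ and $b(z)=-2\bar u$, where
\begin{align}
a(z)=\frac{z(z^2-1)}{z^2-c^2},\qquad b(z)=z-\frac{1-c^2}{4(z-c)} .
\end{align}
The levels cross where
\begin{align}
2a+b=\frac{12z^3-(9+3c^2)z-c(1-c^2)}{4(z^2-c^2)}=0 .
\label{eq:cubic}
\end{align}
For $z<-c$, the function $2a+b$ increases from $-\infty$ to $+\infty$.
The crossing is therefore the lowest root $z$ of the cubic, and it occurs at $u_\times=d_0^2/3R_\times^3=\hbar\tO\,a(z)$.

The singly excited weights of the two levels are $Z_a=(da/dz)^{-1}$ and $Z_b=(db/dz)^{-1}$.
By the Hellmann-Feynman theorem, their radial slopes differ by $\Delta F=3u_\times(Z_a+2Z_b)/R_\times$.
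For small $s$, Eq.~\eqref{eq:gn} gives the coupling $|V_{ab}|^2=9u_\times^2sZ_aZ_b$.
The probability of diabatic passage is $\exp(-2\pi|V_{ab}|^2/\hbar v\Delta F)$~\cite{Zener1932}.
It equals $e^{-sv_0/v}$, with
\begin{align}
v_0=\frac{6\pi u_\times R_\times}{\hbar\;d(2a+b)/dz}
=\frac{8\pi}{\hbar}\left(\frac{d_0^2u_\times^2}{3}\right)^{1/3}\frac{z^2-c^2}{12z^2-3-c^2}.
\label{eq:v0full}
\end{align}
On resonance, $z=-\sqrt3/2$ and $u_\times=\hbar\Omega/\sqrt{12}$.
For $\omega\ll1$, $z\simeq-1+\omega^2/6$, $z^2-c^2\simeq2\omega^2/3$ and $u_\times\simeq\hbar|\delta|/2$.
These values give Eq.~\eqref{eq:v0}.

The expansion in small $s$ is sufficient.
If $\Omega/\tO$ is of order one, then $v_0/v\sim\tO R_\times/v\gg1$, and only directions with $s\lesssim v/v_0\ll1$ are nonadiabatic.
If $\Omega\ll|\delta|$, the crossing is a narrow one between $\ket{gg}$ and $\ket{gn}$.
Its coupling is $\hbar\Omega\sqrt{s/2}$ for all $s$, which gives the same exponent.

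In the principal axes of the polarization ellipse, $s=n_x^2\cos^2\chi+n_y^2\sin^2\chi$.
Averaging $1-e^{-\gamma s}$ over the sphere for $\chi=\pi/4$ and $\chi=0$ gives Eq.~\eqref{eq:P}.
The circular value of $s$ is the mean of the elliptical value and its image under $x\leftrightarrow y$.
Since $1-e^{-\gamma s}$ is concave in $s$, circular polarization maximizes $P$.
For large $\gamma$ it gives $P\simeq1-1/\gamma$.

\subsection{D. Cross sections and thermal averages}

Inside the crossing and for $u\gg\hbar\Omega$, the lowest potential is $\hbar\tO-2u$, up to terms of second order in $\Omega$.
Outside, it is negligible compared to $E$.
Adiabatic capture is therefore governed by the central potential $U=\min(0,\hbar\tO-2u)$, and $\sigma_\mathrm{sat}=\min_R\pi R^2(1-U/E)$.
For $E\ge3\hbar\tO/2$ the minimum lies at $u=E-\hbar\tO$.
Otherwise it lies at the kink, $2u=\hbar\tO$.
This gives Eq.~\eqref{eq:sat}.
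The small deflections near $R_\times$ do not change this count, because they preserve the phase-space density that arrives at the barrier.

All higher potentials are nonnegative by Eq.~\eqref{eq:interlace}.
Equation~\eqref{eq:flux} limits the contribution of each to $\pi R_\mathrm{min}^2\rightarrow0$, so $\sigma\le\sigma_\mathrm{sat}$.
A pair counted in $\sigma_\mathrm{sat}$ is captured if its first passage is adiabatic.
The direction $\bm n$ of that passage is uniformly distributed, and the radial speed there is at most $v$ to leading order.
This gives the lower bound in Eq.~\eqref{eq:two}.
For $\hbar\tO\ll E$, the crossing lies far outside the barrier.
The passage is then radial, and pairs transferred on the way out escape, so the lower bound is an equality.

Inserting Eq.~\eqref{eq:sat} in Eq.~\eqref{eq:thermal}, with $x=\hbar\tO/\kT$, gives the saturated line shape
\begin{align}
\frac{\N_\mathrm{sat}}{\NL}=\frac{1}{\Gamma(4/3)}\left\{\frac13\left(\frac2x\right)^{2/3}\left[1-\left(1+\frac{3x}{2}\right)e^{-3x/2}\right]+e^{-x}\,\Gamma\!\left(\frac43,\frac x2\right)\right\}=1-x+O(x^{4/3}),
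\label{eq:F}
\end{align}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.
On resonance, $\gamma=\pi\,12^{-5/6}\Lambda x^{2/3}\sqrt{\kT/E}$.
Averaging $1/\gamma$ with the weight $E^{1/3}e^{-E/\kT}$ gives
\begin{align}
\frac{12^{5/6}\,\Gamma(11/6)}{\pi\,\Gamma(4/3)}\,\frac{1}{\Lambda x^{2/3}}\approx\frac{2.66}{\Lambda x^{2/3}} .
\end{align}
Adding the two deficits yields Eq.~\eqref{eq:opt}, whose maximum is $1-3.5\,\Lambda^{-3/5}$.

The NaCs estimate in the main text multiplies Eq.~\eqref{eq:F}, which is $0.70$ at $x=1/2$, by $P\approx0.55$ evaluated at $E=\kT$.
Neither deficit is small there, so this number is an extrapolation.

\subsection{E. Static fields and undriven superpositions}

Fully polarized molecules have the potential $d_0^2(1-3\cos^2\theta)/R^3$.
Equation~\eqref{eq:flux} at $R^3=d_0^2/3E$ gives
\begin{align}
\frac{\sigma}{\sL}\le\frac13\int_{\sqrt2/3}^1(9y^2-2)\,dy=\frac13\left(1+\frac{4\sqrt2}{9}\right)<0.55 .
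\end{align}

Two undriven molecules in the state $\cos\phi\ket g+\sin\phi\ket\epsilon$ have weight $(s/2)\sin^22\phi$ on $\ket{gn}$.
The dipolar phase $d_0^2/\hbar vR^2$ becomes large at $R\sim\ell\sqrt\Lambda$.
At that distance, the axis of a pair with impact parameter of order $\ell$ has turned by only $O(\Lambda^{-1/2})$.
Farther in, the state follows the axis adiabatically.
The weight is thus conserved, and since $s$ averages to $1/3$, we find $\sigma=(\sL/6)\sin^22\phi$.

\section{IV. Condon approximation with hyperfine structure}

Let the molecules start in their lowest hyperfine state, with the field detuned by $|\delta|\gg E_d/\hbar$ below the lowest $J\,{=}\,1$ level.
Let $A\ge\hbar|\delta|$ be the undriven internal Hamiltonian of the singly excited pair states in the rotating frame, measured from the initial threshold.
We write $M(\bm n)=\hat V/u$ on these states, and $\ket w=\hat H_\mathrm{MW}\ket{gg}$ for the microwave coupling.

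To lowest order in the drive, the reflection approximation~\cite{Julienne1996,Burnett1996} places each transition where the potentials cross.
It then takes the quasistatic form known from line broadening~\cite{Allard1982},
\begin{align}
\beta=\frac{2\pi}{\hbar}\int d^3R\;g_2(R)\bra w\delta(A+uM)\ket w .
\label{eq:golden}
\end{align}
Neglecting the ground-state van der Waals interaction, the pair correlation function is
\begin{align}
g_2(R)=2\sum_L(2L+1)\langle j_L(kR)^2\rangle=1\mp\langle\cos(2\bm k\cdot\bm R)\rangle=1\mp e^{-4\pi R^2/\lambda_\mathrm{dB}^2},
\label{eq:g2}
\end{align}
where the sum runs over odd $L$ for fermions and even $L$ for bosons.

All crossings along a given direction can be found at once by the Birman-Schwinger substitution.
Let $\lambda_j$ and $\ket j$ be the eigenvalues and orthonormal eigenvectors of $-A^{-1/2}MA^{-1/2}$.
Then $A+uM$ is singular at $u_j=1/\lambda_j$ for each $\lambda_j>0$, with null vector $\ket{x_j}=A^{-1/2}\ket j$.
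The vanishing eigenvalue has slope $\bra{x_j}M\ket{x_j}/\braket{x_j|x_j}=-\lambda_j/\braket{x_j|x_j}$ with respect to $u$.
Hence
\begin{align}
\delta(A+uM)=\sum_{\lambda_j>0}\frac{\ket{x_j}\!\bra{x_j}}{\lambda_j}\,\delta(u-u_j).
\end{align}
Using $R^2|dR|=(d_0^2/9)\,|du|/u^2$, we obtain
\begin{align}
\beta=\frac{8\pi^2d_0^2}{9\hbar}\int\frac{d\bm n}{4\pi}\sum_{\lambda_j>0}\lambda_j\left|\bra jA^{-1/2}\ket w\right|^2g_2(R_j),\qquad R_j=\left(\frac{d_0^2\lambda_j}{3}\right)^{1/3}.
\label{eq:hf}
\end{align}
This expression holds for any polarization and includes interference between hyperfine lines.

Equation~\eqref{eq:hf} counts excitation events.
It equals the short-range loss rate when $\kT\ll\hbar|\delta|$.
An excited pair with $E<\hbar|\delta|$ cannot separate, since all its channels are closed.
Nor can it remain at long range.
With $\hat K$ the kinetic energy, the virial identity gives
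\begin{align}
\frac\mu2\frac{d^2\langle R^2\rangle}{dt^2}=\langle2\hat K+3\hat V\rangle=3E-\langle\hat K\rangle-3\langle A\rangle\le3(E-\hbar|\delta|)<0 ,
\end{align}
so the pair must fall to short range, whatever its partial wave.

Without hyperfine structure, $A=\hbar|\delta|$ and the only positive eigenvalue that contributes is $\lambda=2/\hbar|\delta|$, with $\ket j=\ket{gn}$.
The coupling $|\braket{gn|w}|^2=\hbar^2\Omega^2s/2$ averages to $\hbar^2\Omega^2/6$, which gives Eq.~\eqref{eq:condon}.
Keeping only $L=1$ in Eq.~\eqref{eq:g2} replaces $g_2$ by $6\langle j_1^2\rangle$ and recovers Eq.~(1) of Ref.~\cite{Yan2020}.
With $\zeta=2\pi\RC^2/\lambda_\mathrm{dB}^2$,
\begin{align}
6\langle j_1(k\RC)^2\rangle=\frac3\zeta\left[1-\frac1\zeta+\left(1+\frac1\zeta\right)e^{-2\zeta}\right].
\end{align}
For $^{23}$Na$^{40}$K at $560$~nK and $|\delta|/2\pi=20$~kHz, $\zeta=4.05$.
This term is then $0.56$, whereas $g_2=1.00$.

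For an isolated circularly polarized line, $M=\eta P_2(\cos\theta)$ and $\braket{w|w}=\hbar^2\Omega^2/2$.
The angular average of $\max(0,-M)$ is $\eta/3\sqrt3$.
It replaces the hyperfine-free average of $2s$, which is $2/3$.
For $g_2\simeq1$, the ratio of the two rates is $\eta/2\sqrt3$, as stated in the main text.

\end{document}
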